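\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\V}{\mathcal{V}}
\newcommand{\Vh}{\widehat{\mathcal{V}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\decel}{decel}

\begin{document}

\title{Symmetry Reduction, Contact Charts and\\
Linearizable Quotients: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Don\'a, Tehseen and Vassiliou showed how to recognise, from infinitesimal
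symmetries alone, that the quotient of a control system by a Lie group is static
feedback linearizable. We give a short proof of their theorem which assumes only
the Frobenius and inverse function theorems. A single lemma, applied repeatedly
down the derived flag, constructs contact coordinates with a prescribed
independent variable. This proves the generalised Goursat normal form, its
version for quotients and the static feedback criterion together. Examples show
that the 2015 statement needs some corrections, and we prove it in corrected form
under fewer hypotheses.
\end{abstract}

\section{Introduction}

This paper concerns smooth control systems
\begin{equation}\label{system}
\dot x=f(t,x,u),\qquad x\in\R^n,\quad u\in\R^m,
\end{equation}
that admit a Lie group $G$ of symmetries. We identify (\ref{system}) with the
distribution $\V=\{\partial_t+f\partial_x,\ \partial_u\}$ on the manifold $M$ of
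time, states and controls. The quotient $\V/G$ may be linearizable when $\V$ is
not. Since constructing $\V/G$ requires integration, one wants to detect this
from $\V$ and the bundle $\Gamma$ spanned by the infinitesimal generators of $G$.

The main theorem of De Don\'a, Tehseen and Vassiliou does so. It is Theorem 4.6
of \cite{DTV}, which incorporates Theorems 4.3 and 4.5 of that paper. In
terminology recalled below, it assumes that $G$ is admissible, that
$\Char\V^{(1)}_0=0$, and that $\Vh=\V\oplus\Gamma$ is a relative Goursat bundle
of derived length $k>1$. It asserts that $\V/G$ is then a control system, locally
equivalent to a Brunovsky normal form $\CC(\sigma)$, and that the equivalence can
be realised by extended static feedback exactly when
\begin{equation}\label{printed}
\{\partial_u\}\subseteq\Char\Vh^{(1)}_0
\qquad\text{and}\qquad dt\in\ann\Char\Vh^{(k-1)}.
\end{equation}

Most of the work behind that theorem lies in two earlier papers of Vassiliou. The
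first \cite{V1} proves the generalised Goursat normal form in three stages,
starting from a semi-canonical form in coordinates adapted to an entire
filtration of $TM$. The second \cite{V2} proves the correctness of the procedure
\texttt{Contact}, from which the feedback criterion is extracted. The proof in
\cite{DTV} adds a transfer of type numbers to the quotient, a theorem of Anderson
and Fels \cite{AF}, and equivariant moving frames \cite{FO}. The later treatments
\cite{CKV,KV} also quote the normal form from \cite{V1}. Klotz and Vassiliou
\cite{KV} moreover extend to quotients a related test, due to Sluis, Gardner and
Shadwick \cite{GS,Sluis}. None of these results is assumed here.

Our argument does draw on known ideas. Recovering a distribution from its derived
bundle by prolongation goes back to von Weber and Cartan. It is used for Goursat
flags by Montgomery and Zhitomirskii \cite{MZ}, and for $J^k(\R,\R^m)$ by
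Pasillas-L\'epine and Respondek \cite{PR}, whose treatment by integrable
sub-bundles of corank one is the closest to ours. Differentiating first
integrals, and starting new chains when they run out, is the classical
construction of linearizing coordinates \cite{JR,HSM,GS}. It is also how
\texttt{Contact} operates. What we contribute is a short proof that this
construction succeeds under the hypotheses of \cite{DTV}.

\subsection{Summary of the contributions}

Two choices shorten the proof. First, our contact coordinates need not form a
complete coordinate system. Cauchy characteristics therefore never have to be
factored out, and one step (Lemma \ref{step}) serves at every level of the
derived flag, whatever the signature. The resulting functions are automatically
first integrals of $\Gamma$, so no hypothesis has to be transferred to $M/G$.
Second, the independent variable is fixed in advance. The feedback criterion is
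then the case in which that variable is $t$.

Our statement, Theorem \ref{main}, drops the hypotheses $k>1$ and
$\Char\V^{(1)}_0=0$, and shows that the first condition in (\ref{printed}) is
redundant. It also departs from the printed statement in three places. In each of
them a literal reading of that statement is false, as Section \ref{examples}
shows.
\begin{enumerate}
\item If $\Vh^{(k-1)}$ has corank one in $TM$, the criterion (\ref{printed}) is
correct and we prove it. For larger corank it is necessary but not sufficient:
$dt$ must annihilate the resolvent bundle. This corrected condition is not new.
For trivial $G$ it is stated in \cite[Section 2]{KV}.
\item The general equivalence holds on an open dense set, as in \cite{V1}. We
determine that set exactly. When the feedback criterion holds, it is all of
$M/G$.
\item Some number $c$ of the controls may drop out of the quotient dynamics, so
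the normal form is $\CC(\sigma)\times\R^c$. We have $c=0$ exactly when
$\Char\Vh=\Gamma$, an equality taken for granted in the proof in \cite{DTV}.
\end{enumerate}

\subsection{Outline}

Section 2 fixes notation and records the elementary properties of quotients.
Section 3 proves the normal form, and Section 4 deduces the main theorem and
gives the examples. Section 5 illustrates the construction on the ship model of
\cite{DTV}.

\section{Distributions with Symmetry}

All objects are smooth, sub-bundles have constant rank, and braces denote linear
span. Neighbourhoods are shrunk without comment. A \emph{first integral} of a
sub-bundle is a function whose differential annihilates it. A set of first
integrals is \emph{complete} if their differentials form a basis of the
annihilator. By the Frobenius theorem, independent first integrals of an
integrable sub-bundle can locally be extended to a complete set.

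The \emph{derived flag} of $\W\subseteq TM$ is given by $\W^{(0)}=\W$ and
$\W^{(j+1)}=\W^{(j)}+[\W^{(j)},\W^{(j)}]$. When these are sub-bundles, the
\emph{derived length} is the least $k$ with $\W^{(k+1)}=\W^{(k)}$, and we put
\[
\Delta_j=\rank\W^{(j)}-\rank\W^{(j-1)},\qquad
\decel\W=\langle\Delta_1-\Delta_2,\dots,\Delta_{k-1}-\Delta_k,\Delta_k\rangle .
\]
The bracket of two sections of $\W$ is tensorial modulo $\W$. The \emph{degree}
of $X\in\W_p$ is the rank of the map $Y\mapsto[X,Y]\bmod\W_p$ on $\W_p$. It is at
most $\Delta_1$. The \emph{Cauchy bundle} $\Char\W$ is spanned by the sections
$X$ of $\W$ with $[X,\W]\subseteq\W$. Its vectors have degree zero, and when its
rank is constant it is integrable, by the Jacobi identity.

Let $G$ act regularly on $M$. Thus the quotient map $\q:M\to M/G$ is a
submersion, and $\Gamma=\ker d\q$ is spanned by the infinitesimal generators.
Locally, the first integrals of $\Gamma$ are the functions on $M/G$. Let $\V$ be
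a $G$-invariant sub-bundle with $\V\cap\Gamma=0$. Then $\V/G=\q_*\V$ is a
well-defined sub-bundle, and
\begin{equation}\label{preimage}
\Vh:=\V\oplus\Gamma=(d\q)^{-1}(\V/G).
\end{equation}
A form in $\ann\V$ is \emph{semi-basic} if it annihilates $\Gamma$.

\begin{lem}\label{quot}
{\rm(a)} The semi-basic forms constitute $\ann\Vh=\q^*\ann(\V/G)$.
{\rm(b)} $\Gamma\subseteq\Char\Vh$.
{\rm(c)} $\Vh^{(j)}=(d\q)^{-1}\big((\V/G)^{(j)}\big)$ for all $j$.
\end{lem}

\begin{proof}
Part (a) is the dual of (\ref{preimage}). Part (b) holds because a generator $X$
satisfies $[X,\V]\subseteq\V$ and $[X,\Gamma]\subseteq\Gamma$. For (c), the
preimage of a distribution is spanned by $\Gamma$ and lifts of its sections, and
a bracket of lifts is a lift of the bracket.
\end{proof}

\section{Contact Geometry of Goursat Bundles}

\subsection{Contact charts and partial prolongations}

\begin{defn}
A \emph{contact chart} for $\W$ at $p$ consists of a function $\tau$, the
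\emph{independent variable}, and finitely many \emph{chains} of functions
$z^a_0,\dots,z^a_{\ell_a}$ of \emph{orders} $\ell_a\ge1$. All these functions are
required to have independent differentials at $p$, and near $p$ the forms
\[
\eta^a_s=dz^a_s-z^a_{s+1}\,d\tau,\qquad 0\le s<\ell_a,
\]
are required to span $\ann\W$.
\end{defn}

A contact chart may contain fewer than $\dim M$ functions. In particular, any
$\tau$ with $d\tau_p\ne0$ is by itself a contact chart for $TM$.

Complete a contact chart to a coordinate system by functions $w_1,\dots,w_c$.
Then $\W$ has the frame
\begin{equation}\label{frame}
D=\partial_\tau+\sum_a\sum_{s<\ell_a}z^a_{s+1}\,\partial_{z^a_s},\qquad
E_a=\partial_{z^a_{\ell_a}},\qquad \partial_{w_1},\dots,\partial_{w_c}.
\end{equation}
For $c=0$ this is the \emph{partial prolongation}, or Brunovsky normal form,
$\CC(\sigma)$. The $j$th entry of its \emph{signature} $\sigma$ is the number of
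chains of order $j$. In general we denote (\ref{frame}) by
$\CC(\sigma)\times\R^c$. It is a control system with time $\tau$, states $z^a_s$
for $s<\ell_a$, and controls $z^a_{\ell_a}$ and $w_i$.

\begin{lem}\label{model}
Suppose $\W\ne TM$ has a contact chart with independent variable $\tau$ and
signature $\sigma$. On its domain the following hold.
\begin{enumerate}
\item[\rm(a)] Each $\W^{(j)}$ has a contact chart with independent variable
$\tau$, and $\sigma=\decel\W$.
\item[\rm(b)] The functions of the chart are a complete set of first integrals of
$\Char\W$.
\item[\rm(c)] Every $X\in\W$ with $d\tau(X)\ne0$ has degree $\Delta_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The only nonzero brackets in the frame (\ref{frame}) are $[E_a,D]=F_a$, where
$F_a=\partial_{z^a_{\ell_a-1}}$. The $F_a$ are independent modulo $\W$. A chart
for $\W^{(1)}$ is therefore obtained by deleting the last function of each chain
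and discarding the chains that had order one. On iterating, we see that
$\Delta_j$ counts the chains of order at least $j$, which gives (a).

For $X=\alpha D+\sum\beta_aE_a+\sum\gamma_i\partial_{w_i}$ we have
$\alpha=d\tau(X)$ and, modulo $\W$,
\[
[X,D]\equiv\sum\beta_aF_a,\qquad [X,E_a]\equiv-\alpha F_a,\qquad
[X,\partial_{w_i}]\equiv0 .
\]
This gives (c). It also gives $\Char\W=\{\partial_w\}$, which is (b).
\end{proof}

The next lemma passes in the opposite direction, from $\W^{(1)}$ to $\W$. It is
the main step of the proof.

\begin{lem}\label{step}
Let $\CL\subset\W$ be an integrable sub-bundle of corank one. Suppose $\W^{(1)}$
has a contact chart at $p$ which consists of first integrals of $\CL$, and whose
independent variable satisfies $d\tau|_{\W_p}\ne0$. Then $\W$ has a contact chart
at $p$ with independent variable $\tau$.
\end{lem}

\begin{proof}
Extend the chart to a complete set of first integrals of $\CL$. Regard each added
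function as a new chain $z^a_0$ with $\ell_a=0$. Choose a section $Z$ of $\W$
with $Z\tau=1$, so that $\W=\CL\oplus\{Z\}$. Now lengthen every chain by setting
\[
z^a_{\ell_a+1}=Zz^a_{\ell_a},\qquad
\eta^a_{\ell_a}=dz^a_{\ell_a}-z^a_{\ell_a+1}\,d\tau .
\]
The forms $\eta^a_s$ with $0\le s\le\ell_a$ annihilate $Z$, and together with
$d\tau$ they are a basis of $\ann\CL$. Hence they are a basis of $\ann\W$.

It remains to show that the enlarged set of functions is independent at $p$. The
differentials of the earlier functions are a basis of $\ann\CL$, so it suffices
to show that the $dz^a_{\ell_a+1}$ are independent on $\CL_p$. A section $X$ of
$\CL$ kills $\tau$ and $z^a_{\ell_a}$, and $Z\tau$ is constant. Thus
$[X,Z]\tau=0$ and
\[
\eta^a_{\ell_a}([X,Z])=XZz^a_{\ell_a}=dz^a_{\ell_a+1}(X).
\]
Suppose $\sum\lambda_a\,dz^a_{\ell_a+1}$ vanishes on $\CL_p$, with
$\lambda_a\in\R$. Then $\sum\lambda_a\eta^a_{\ell_a}$ vanishes on $\W_p$ and on
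every $[X,Z]_p$. These vectors span $\W^{(1)}_p$, because $\CL$ is integrable. So
at $p$ the form $\sum\lambda_a\eta^a_{\ell_a}$ is a combination of the $\eta^a_s$
with $s<\ell_a$. Since the $\eta^a_s$ with $s\le\ell_a$ are independent, every
$\lambda_a$ is zero.
\end{proof}

\subsection{The normal form with a prescribed independent variable}

\begin{defn}[{\cite[Definition 4.1]{DTV}}]\label{goursat}
Let $\W$ have derived length $k\ge1$, with $\W^{(k)}=TM$ and with all $\W^{(j)}$
and $\Char\W^{(j)}$ of constant rank. It is a \emph{relative Goursat bundle} if
the following hold.
\begin{enumerate}
\item[(G1)] For $0\le j<k$, the bundle $\Char\W^{(j)}$ has corank
$\Delta_{j+1}+1$ in $\W^{(j)}$.
\item[(G2)] For $1\le j<k$, the intersection
$\Char\W^{(j)}_{j-1}:=\W^{(j-1)}\cap\Char\W^{(j)}$ is integrable and has corank
one in $\W^{(j-1)}$.
\item[(G3)] If $\Delta_k>1$, the vectors of less than generic degree in
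$\W^{(k-1)}$ form an integrable sub-bundle of corank one in $\W^{(k-1)}$. It is
called the \emph{resolvent bundle}, $R(\W^{(k-1)})$.
\end{enumerate}
\end{defn}

The coranks in (G1) and (G2) restate the relations among type numbers in
\cite{DTV}, and (G3) spells out its integrable Weber structure. The condition
$\W^{(k)}=TM$ is implicit in \cite{DTV} and explicit in \cite{CKV,KV}. Put
\begin{equation}\label{K}
\K=\begin{cases}\Char\W^{(k-1)}&\text{if }\Delta_k=1,\\
R(\W^{(k-1)})&\text{if }\Delta_k>1.\end{cases}
\end{equation}
In both cases $\K$ is integrable and contains $\Char\W^{(k-1)}$, and its vectors
have degree less than $\Delta_k$ in $\W^{(k-1)}$.

\begin{thm}\label{normal}
Let $\W$ be a relative Goursat bundle. A function $\tau$ is the independent
variable of a contact chart for $\W$ at $p$ if and only if it is a first integral
of $\K$ near $p$ and $d\tau|_{\W_p}\ne0$.

Consequently $\W$ has a contact chart at $p$ if and only if
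$\W_p\not\subseteq\K_p$. These points form an open dense subset of $M$.
\end{thm}

\begin{proof}
Suppose a chart with independent variable $\tau$ exists. Then $D\tau=1$, so
$d\tau|_{\W_p}\ne0$. By Lemma \ref{model}(a), $\W^{(k-1)}$ also has such a chart.
By Lemma \ref{model}(c), its vectors outside $\ker d\tau$ have degree $\Delta_k$,
and so lie outside $\K$. Thus $\K\subseteq\ker d\tau$.

Conversely, let $\tau$ satisfy the two conditions. Note that $d\tau$ is nonzero
on every $\W^{(j)}_p$. Near $p$ the bundle $\CL=\W^{(k-1)}\cap\ker d\tau$ has
corank one in $\W^{(k-1)}$ and contains $\K$. We claim that it is integrable. If
$\Delta_k>1$, then $\CL=\K$ by (G3). If $\Delta_k=1$, then $\CL=\K\oplus\{Y\}$
for some $Y$ by (G1), and $[\K,Y]$ lies in both $\W^{(k-1)}$ and $\ker d\tau$.
This proves the claim. Since $\tau$ alone is a contact chart for $\W^{(k)}=TM$,
Lemma \ref{step} gives a contact chart for $\W^{(k-1)}$ with independent variable
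$\tau$.

Suppose next that $\W^{(j)}$ has such a chart, where $1\le j<k$. By Lemma
\ref{model}(b), its functions are first integrals of $\Char\W^{(j)}$, and hence
of $\Char\W^{(j)}_{j-1}$. By (G2), Lemma \ref{step} applies to this sub-bundle of
$\W^{(j-1)}$ and gives such a chart for $\W^{(j-1)}$. By descending induction we
reach $\W$.

Finally, as $\K$ is integrable, a suitable $\tau$ exists exactly when
$\W_p\not\subseteq\K_p$. This is an open condition. If it failed throughout a
nonempty open set, integrability would give $TM=\W^{(k)}\subseteq\K$ there,
whereas $\K\subseteq\W^{(k-1)}\ne TM$.
\end{proof}

When $\Char\W=0$ a contact chart is a full coordinate system, by Lemma
\ref{model}(b), and we recover the generalised Goursat normal form of \cite{V1}.

\section{Linearizable Quotients}

From now on $k$, $\Delta_j$ and $\K$ refer to $\W=\Vh$. We write
\[
\sigma=\decel\Vh,\qquad c=\rank\Char\Vh-\rank\Gamma .
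\]
The following result, together with Lemma \ref{quot}(a), is our form of
\cite[Theorem 4.3]{DTV}. It does not require $\V$ to be a control system.

\begin{thm}[Linearizable quotients]\label{linquot}
Let $\V\subset TM$ be invariant under a regular action of $G$, with
$\V\cap\Gamma=0$, and let $\Vh$ be a relative Goursat bundle. Then
$\decel(\V/G)=\sigma$. Moreover, $\V/G$ is equivalent near $\q(p)$ to
$\CC(\sigma)\times\R^c$ if and only if $\Vh_p\not\subseteq\K_p$. This holds on an
open dense subset of $M/G$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{quot}(c). By Lemmas \ref{quot}(b) and
\ref{model}(b), a contact chart for $\Vh$ consists of $\dim(M/G)-c$ first
integrals of $\Gamma$, that is, of functions on $M/G$. By Lemma \ref{quot}(a),
the contact charts for $\Vh$ at $p$ are therefore exactly the pullbacks of those
for $\V/G$ at $\q(p)$. They have signature $\sigma$ by Lemma \ref{model}(a). Now
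apply Theorem \ref{normal}, noting that $\q$ is open and surjective.
\end{proof}

\begin{rem}
Later work \cite{CKV,KV} uses the hypotheses $\Char\V=0$ and
$\Gamma\cap\V^{(1)}=0$. These force $c=0$, because a section $X$ of
$\V\cap\Char\Vh$ then satisfies $[X,\V]\subseteq\Vh\cap\V^{(1)}=\V$ and so
vanishes.
\end{rem}

\subsection{Control morphisms and static feedback}

Let $\V$ now be the control system (\ref{system}), and write
\[
T=\partial_t+f\partial_x,\qquad \CU=\{\partial_u\}=\V\cap\ker dt .
\]
Following \cite{DTV}, a free and regular action by symmetries of $\V$ is
\emph{admissible} if it preserves $t$ and the projection $(t,x,u)\mapsto(t,x)$ is
injective on $\Gamma$. The last condition says that $\Gamma\cap\CU=0$. Since
$\Gamma\subseteq\ker dt$, it implies $\Gamma\cap\V=0$. The map $\q$ is a
\emph{control morphism} if $\V/G$ is locally a control system. An \emph{extended
static feedback transformation} is a local equivalence of control systems of the
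form $(t,x,u)\mapsto(t,\alpha(t,x),\beta(t,x,u))$.

\begin{thm}[{\cite[Theorem 4.5]{DTV}}]\label{morphism}
Let $G$ be admissible, of dimension $r$. Then $\q$ is a control morphism, and
$\V/G$ has time $t$, $n-r$ states $y=y(t,x)$ and $m$ controls $v=v(t,x,u)$.
\end{thm}

\begin{proof}
For a generator $X$, the brackets $[X,T]$ and $[X,\partial_{u_b}]$ lie in $\V$
and kill $t$, so they lie in $\CU$. In particular $\CU\oplus\Gamma$ is
integrable. Choose a complete set $t,y_1,\dots,y_{n-r}$ of its first integrals.
Extend this by $v_1,\dots,v_m$ to a complete set for $\Gamma$, so that $(t,y,v)$
are coordinates on $M/G$. Since $X(Ty_i)=[X,T]y_i=0$, we have
$Ty_i=\bar f_i(t,y,v)$ for some functions $\bar f_i$. The $n-r$ independent forms
$dy_i-\bar f_i\,dt$ annihilate $\Vh$, which has corank $n-r$. By Lemma
\ref{quot}(a), $\V/G$ is the control system $\dot y=\bar f(t,y,v)$.
\end{proof}

\begin{thm}[Static feedback linearizable quotients]\label{main}
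Let $G$ be an admissible symmetry group of the control system $\V$, and let
$\Vh=\V\oplus\Gamma$ be a relative Goursat bundle of derived length $k\ge1$. Then
$\q$ is a control morphism, and $\V/G$ is locally equivalent to
$\CC(\sigma)\times\R^c$ on an open dense set.

For any $p\in M$, there is such an equivalence near $\q(p)$ by an extended static
feedback transformation if and only if, near $p$,
\begin{equation}\label{criterion}
dt\in\ann\Char\Vh^{(k-1)}\ \text{ when }\Delta_k=1,\qquad
dt\in\ann R(\Vh^{(k-1)})\ \text{ when }\Delta_k>1 .
\end{equation}
If $k>1$, then {\rm(\ref{criterion})} implies {\rm(\ref{printed})}, and the two
are equivalent when $\Delta_k=1$.
\end{thm}

\begin{proof}
The first assertions are Theorems \ref{morphism} and \ref{linquot}. Condition
(\ref{criterion}) says that $t$ is a first integral of $\K$. Also $dt(T)=1$
everywhere. By Theorem \ref{normal}, (\ref{criterion}) therefore holds if and
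only if $\Vh$ has a contact chart at $p$ with independent variable $t$. As in the
proof of Theorem \ref{linquot}, this is the same as such a chart for $\V/G$ at
$\q(p)$.

An extended static feedback transformation to $\CC(\sigma)\times\R^c$ supplies
such a chart. Conversely, take such a chart and complete it to coordinates on
$M/G$. The bundle $\{dt\}\oplus\ann(\V/G)$ has the two bases
\[
dt,\ dy_i\qquad\text{and}\qquad dt,\ dz^a_s\quad(s<\ell_a).
\]
Hence the new states are functions of $(t,y)$ alone, and the change of
coordinates is an extended static feedback transformation.

Finally, let $k>1$ and assume (\ref{criterion}). By Lemma \ref{model}(a) and (b),
$dt$ annihilates $\Char\Vh^{(j)}$ for every $j<k$. In particular
$\Char\Vh^{(1)}_0\subseteq\Vh\cap\ker dt$. Both bundles have corank one in $\Vh$,
so they are equal and contain $\CU$. This gives (\ref{printed}). When
$\Delta_k=1$, condition (\ref{criterion}) is itself part of (\ref{printed}).
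\end{proof}

\subsection{Examples showing that the corrections are needed}\label{examples}

Both examples satisfy every hypothesis of \cite[Theorem 4.6]{DTV}. In each we
write $Y_b=[\partial_{u_b},T]$, so that $\V^{(1)}=\V\oplus\{Y_1,Y_2\}$.

\begin{exmp}
Let $G=\R$ act by translation of $x_5$ on the system
\[
\dot x_1=u_1,\quad \dot x_2=tu_1,\quad \dot x_3=x_4u_1,\quad
\dot x_4=u_2,\quad \dot x_5=u_1u_2 .
\]
Put $Y=\partial_{x_1}+t\partial_{x_2}+x_4\partial_{x_3}$. Then
$Y_1=Y+u_2\partial_{x_5}$ and $Y_2=\partial_{x_4}+u_1\partial_{x_5}$. The fields
$\partial_{x_2},\partial_{x_3},\partial_{x_5}$ form a basis modulo $\V^{(1)}$,
and
\[
[\partial_{u_1},Y_2]=[\partial_{u_2},Y_1]=\partial_{x_5},\quad
[T,Y_1]=\partial_{x_2}+u_2\partial_{x_3},\quad
[T,Y_2]=-u_1\partial_{x_3},\quad [Y_1,Y_2]=-\partial_{x_3}.
\]
So $\V^{(2)}=TM$. Bracketing a section of $\V^{(1)}$ with
$\partial_{u_1},\partial_{u_2}$ and then with $Y_1,Y_2$ shows that
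$\Char\V^{(1)}=0$. In particular $\Char\V^{(1)}_0=0$.

With $\mathcal N=\{\partial_{u_1},\partial_{u_2},\partial_{x_5}\}$ we have
\[
\Vh=\{T\}\oplus\mathcal N,\qquad
\Vh^{(1)}=\{Y,\partial_t,\partial_{x_4}\}\oplus\mathcal N,\qquad
\Vh^{(2)}=TM,
\]
\[
\Char\Vh=\Gamma,\qquad \Char\Vh^{(1)}=\mathcal N,\qquad
R(\Vh^{(1)})=\{\partial_t,\partial_{x_4}\}\oplus\mathcal N .
\]
Thus $\Vh$ is a relative Goursat bundle on all of $\R^8$, with
$\sigma=\langle0,2\rangle$ and $c=0$. Both conditions in (\ref{printed}) hold.
But $\partial_t$ lies in the resolvent bundle, so by Theorem \ref{main} the
quotient is nowhere linearizable by extended static feedback.

Furthermore, $\Vh_p\subseteq\K_p$ exactly when $u_1=0$. By Theorem \ref{linquot},
at those points no local diffeomorphism takes the quotient to normal form.
Elsewhere a contact chart is given by $\tau=x_1$ and the chains $(x_2,t,1/u_1)$
and $(x_3,x_4,u_2/u_1)$.
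\end{exmp}

\begin{exmp}
Let $G=\R^2$ act by translation of $x_3$ and $x_4$ on the system
\[
\dot x_1=x_2,\quad \dot x_2=u_1,\quad \dot x_3=u_2,\quad \dot x_4=u_1u_2 .
\]
Modulo $\V^{(1)}$, the only nonzero brackets in its frame are
$[\partial_{u_1},Y_2]=[\partial_{u_2},Y_1]=\partial_{x_4}$ and
$[T,Y_1]=-\partial_{x_1}$. So again $\V^{(2)}=TM$ and $\Char\V^{(1)}=0$. Here
$\Char\Vh=\{\partial_{u_2}\}\oplus\Gamma$ and $\Char\Vh^{(1)}=\CU\oplus\Gamma$,
and $\Vh$ is a relative Goursat bundle with $\sigma=\langle0,1\rangle$ and $c=1$.
The quotient is $\dot x_1=x_2$, $\dot x_2=u_1$, with an idle control $u_2$. It has
the Cauchy characteristic $\partial_{u_2}$, whereas a partial prolongation has
none. The factor $\R^c$ therefore cannot be omitted.
\end{exmp}

\section{Application: The Under-Actuated Ship}

The ship model of \cite[Section 5]{DTV} is
\[
\dot x=u_1\cos\theta-z\sin\theta,\quad \dot y=u_1\sin\theta+z\cos\theta,\quad
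\dot\theta=u_2,\quad \dot z=-u_1u_2-z .
\]
On $0<\theta<\pi$ it has an admissible symmetry group $\R^2$ with
\[
\Gamma=\big\{\partial_x,\
e^{-t}(\partial_x+\sin\theta\,\partial_z-\cos\theta\,\partial_{u_1})\big\}.
\]
The bundle
$\CL=\CU\oplus\Gamma=\{\partial_x,\partial_z,\partial_{u_1},\partial_{u_2}\}$ has
corank one in $\Vh$, and its first integrals are $t,y,\theta$. Modulo $\CL$ we
have $[\partial_{u_1},T]\equiv\sin\theta\,\partial_y$ and
$[\partial_{u_2},T]\equiv\partial_\theta$. Hence $\Vh^{(1)}=TM$ and $k=1$. This
case falls outside the criterion of \cite{DTV}, where the quotient is computed
directly instead. One application of Lemma \ref{step}, with $\tau=t$ and $Z=T$,
produces the chains
\[
(y,\ u_1\sin\theta+z\cos\theta)\qquad\text{and}\qquad(\theta,\ u_2).
\]
They identify the quotient with $\CC\langle2\rangle$ by static feedback.

\end{document}
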